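\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Non-simple SLE and its range]{A short proof that non-simple SLE curves are not determined by their range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Sheffield and Werner proved that for $\kappa\in(4,8)$, the conditional law of a chordal $\SLE_\kappa$ curve given its range is almost surely non-atomic. We give a short proof of this theorem. The main step is that the union of the two curves of a bi-chordal SLE does not always reveal which endpoints are joined. We deduce this from a supercritical Galton--Watson tree of nested conformal squares, using neither conformal loop ensembles nor critical exponents.
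\end{abstract}

\maketitle

\section{Introduction}

Schramm's $\SLE_\kappa$ \cite{S00} is a conformally invariant random curve between two boundary points of a simply connected domain. It is simple when $\kappa\le4$ and fills the domain when $\kappa\ge8$. In between, it touches itself and leaves holes \cite{RS05}, and one can ask whether the set of visited points remembers the order of the visits. Miller, Sheffield and Werner \cite[Theorem 1.1]{MSW} showed that it does not. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[The range does not determine the path]\label{thm:main}
Let $\kappa\in(4,8)$ and $T\in(0,\infty]$, and let $\eta$ be an $\SLE_\kappa$ in the upper half-plane from $0$ to $\infty$, parameterized by capacity. The conditional law of $\eta|_{[0,T]}$ given the set $\eta([0,T])$ is almost surely non-atomic. In particular, the trajectory is almost surely not determined by its range.
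\end{theorem}

Four strands that enter a small region can be hooked up inside it in two ways. The idea of \cite{MSW} is that changing the hookup in two well-placed regions reorders the curve while hardly moving its range. The difficulty is to choose these regions so that the law of the new curve does not become singular as they shrink. In \cite{MSW}, the curve is embedded in a conformal loop ensemble (CLE), and the conformal invariance of hookup probabilities is derived from CLE percolations and couplings with the Gaussian free field. The regions are then found by a multi-scale second moment argument on a Euclidean grid, which rests on the dimension of the double points \cite{MW17} and on uniform estimates for several separation events.

We keep the switching idea and find the regions differently. Consider two curves that join the corners of a conformal square, each being an SLE given the other. If we reveal initial parts of the four strands and what remains is again a conformal square, then the revealed parts have the same law under both hookups (Section~\ref{sec:pairs}). We exhibit finitely many such explorations, ending in disjoint squares, of which more than one succeeds on average. This count is qualitative: it comes from the fact that the two curves can meet infinitely often. All conformal squares are equivalent, so iterating gives a supercritical Galton--Watson process, and the classical $L^2$ bound for such processes replaces the multi-scale estimates. After weighting by the limit of this process, the range has the same law under both hookups (Section~\ref{sec:range}). The theorem then follows by scaling (Section~\ref{sec:end}).

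Several ingredients come from earlier work. Besides the switching idea, we take from \cite{MSW} the exploration of four strands towards a disk, the use of a second moment, and the observation that degenerate configurations rarely survive one more scale (their Lemma 4.2). A percolation precursor is the pivotal measure of \cite{GPS13}. The content of Lemma~\ref{lem:law} is known: see \cite{IG2,BPW21} and \cite[Appendix A]{MSW} for uniqueness, and \cite{BBK05,D07,KL07,Wu20} for the weights. We include a direct proof, based on the Hammersley--Clifford device of recovering a joint law from its conditionals \cite{Be74}, so that no result of \cite{MSW} is used. Finer information on pairs of curves and on resampling, which we do not need, can be found in \cite{Z20,AMY}.

\section{Preliminaries}

\subsection{Conventions}
Throughout, $\kappa\in(4,8)$ is fixed, SLE means chordal $\SLE_\kappa$, and $h=(6-\kappa)/(2\kappa)$. Domains are simply connected with locally connected boundary, and boundary points are prime ends. Uniformizing maps then extend continuously to the boundary, as does the inclusion of one such domain in another. We can therefore read all curves in the unit disk $\D$ or in the upper half-plane $\HH$. We write $[z,w]$ for the closed counterclockwise boundary arc from $z$ to $w$. Disks are open, $aB$ is the disk concentric with $B$ whose radius is $a$ times that of $B$, and a disk is \emph{rational} if its center and radius are.

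\subsection{Background on SLE}
Let $\eta$ be an SLE in $\HH$ from $0$ to $\infty$, with Loewner maps $g_t$ and driving function $W$. Besides conformal invariance, reflection symmetry and the strong Markov property, we use the following standard facts.

\begin{enumerate}[(S1)]
\item \emph{Continuity and reversibility} \cite{RS05,IG3}. The curve $\eta$ is continuous and tends to $\infty$. Its time-reversal is, up to parameterization, an SLE from $\infty$ to $0$.

\item \emph{Boundary hitting} (\cite[Section 6]{RS05}, \cite[Section 2.2]{MW17}). Almost surely, $\eta$ misses any given point of $\R\setminus\{0\}$, and hits each of $(-\infty,0)$ and $(0,\infty)$ at arbitrarily small times and arbitrarily far from $0$. If $a<0<b$ and $I$ is an open interval disjoint from $[a,b]$, then with positive probability the first point of $\R\setminus(a,b)$ visited by $\eta$ lies in $I$.

\item \emph{Consequences of duality} (\cite[Theorem 1.1]{Z10}, \cite[Theorem 1]{D09}, \cite[Theorem 1.4]{IG1}). Fix $p>0$. Almost surely, $\eta$ does not return to $[0,p]$ after hitting $[p,\infty)$, and the component of $\HH\setminus\eta$ adjacent to $p$ is a Jordan domain whose closure misses $(-\infty,0]$.

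\item \emph{Change of target} \cite{SW05}. Let $y\in\R\setminus\{0\}$ and let $\tau$ be a stopping time. On the event that $y$ is not yet disconnected from $\infty$ at time $\tau$, the law of SLE from $0$ to $y$ stopped at $\tau$ has density $g_\tau'(y)^h\,|y/(g_\tau(y)-W_\tau)|^{2h}$ with respect to that of $\eta|_{[0,\tau]}$.

\item \emph{Change of domain} (\cite{LSW03}, \cite[Lemma 2.3]{BPW21}). Let $a,b\in\partial\D$, and let $A\subset\ol\D$ be a continuum that meets $\partial\D$ and avoids $[a,b]$. Let $D_A$ be the component of $\D\setminus A$ adjacent to $[a,b]$, and let $r(A)=H_{D_A}(a,b)/H_\D(a,b)$, where $H$ is the boundary Poisson kernel. On the set of curves $\gamma$ that avoid $A$, SLE from $a$ to $b$ in $D_A$ has density
\[ r(A)^{-h}\exp(\lambda\,\Lambda(\gamma,A)) \]
with respect to SLE from $a$ to $b$ in $\D$. Here $\lambda$ depends only on $\kappa$, and $\Lambda(\gamma,A)<\infty$ is the Brownian loop measure of the loops in $\D$ that meet both $\gamma$ and $A$.
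\end{enumerate}

By (S2) and (S3), SLE in $D_A$ jumps over $A$ without touching it with positive probability. Hence, by (S5), SLE from $a$ to $b$ in $\D$ stays in any given neighborhood of $[a,b]$ with positive probability.

\section{Changing the hookup of a bi-chordal pair}\label{sec:pairs}

\subsection{Pairs and their laws}
A \emph{quad} $Q$ is a domain with four distinct marked boundary points $z_1,\dots,z_4$ in counterclockwise order (indices are modulo $4$). We use the same letter for the underlying domain. Its \emph{cross-ratio} is the number $x\in(0,1)$ for which $Q$ is conformally equivalent to $(\HH;0,x,\infty,x-1)$. A \emph{square} is a quad with $x=1/2$. The \emph{standard square} is $(\D;1,i,-1,-i)$.

\begin{definition}
A \emph{pair with hookup $0$} in $Q$ consists of two random curves, $\gamma$ joining $z_1$ to $z_2$ and avoiding $[z_3,z_4]$, and $\gamma'$ joining $z_3$ to $z_4$ and avoiding $[z_1,z_2]$, with the following property. Given either curve, the other is an SLE in the complementary component adjacent to its endpoints. A \emph{pair with hookup $1$} is defined in the same way, with curves joining $z_4$ to $z_1$ and $z_2$ to $z_3$.
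\end{definition}

By (S1), the orientation of the curves does not matter. We first locate a pair inside a single SLE. For $p>0$, let $s$ be the last time at which $\eta$ is in $[0,p]$ and $t$ the first time at which it is in $[p,\infty)$. By (S3), $s<t$. Let $M=\eta|_{[s,t]}$, viewed up to parameterization.

\begin{lemma}\label{lem:inside}
For some $p$, the curve $M$ avoids $(-\infty,0]$ with positive probability. On this event and given $M$, the curves $\eta|_{[0,s]}$ and $\eta|_{[t,\infty)}$ form a pair with hookup $0$ in the unbounded component of $\HH\setminus M$, with marked points $0,\eta(s),\eta(t),\infty$.
\end{lemma}

\begin{proof}
By (S2) and the Markov property, immediately after first hitting $[1,\infty)$ the curve hits points further to the right. By continuity, $M$ therefore avoids $(-\infty,0]$ for some random rational $p$, and the first claim follows.

The required arcs are avoided by the definition of $s$ and $t$. The time $t$ is a stopping time for $\eta$, and $\eta|_{[0,t]}$ determines $M$. The time $s$ is a stopping time for the reversal of $\eta$, and $\eta|_{[s,\infty)}$ also determines $M$. The Markov properties of $\eta$ and of its reversal give the two conditional laws.
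\end{proof}

\emph{Strand $j$} of a pair is the curve that has $z_j$ as an endpoint, oriented away from $z_j$. Its \emph{lifetime} $\zeta$ is the first time at which it hits $[z_{j+1},z_{j+3}]$. For $t<\zeta$, removing the strand up to time $t$ and replacing $z_j$ by its tip leaves a quad $Q_t$, with cross-ratio $x_t$. We call the remaining parts of the two curves the \emph{filling} of $Q_t$.

\begin{lemma}\label{lem:law}
For each quad $Q$ and $i\in\{0,1\}$, there is exactly one law $\p^i_Q$ of a pair with hookup $i$. In particular, this law is conformally invariant. There is a function $R\colon(0,1)\to(0,\infty)$ such that the following hold for each strand $j$ and each stopping time $\tau$ of this strand, on the event $\{\tau<\zeta\}$.
\begin{enumerate}[(i)]
\item Under $\p^i_Q$, given the stopped strand, the filling of $Q_\tau$ has law $\p^i_{Q_\tau}$.
\item The laws of the stopped strand under $\p^0_Q$ and $\p^1_Q$ are equivalent to that of a stopped SLE from $z_j$ to $z_{j+2}$. The density of the second with respect to the first is $R(x_\tau)/R(x_0)$.
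\end{enumerate}
Moreover, $x_t$ is continuous, and under $\p^i_Q$ it tends to $i$ as $t\uparrow\zeta$.
\end{lemma}

\begin{proof}
The symmetries of a rectangle preserve the cross-ratio and both hookups, and act transitively on the corners. So we may take $j=1$.

\emph{Step 1: uniqueness.} Suppose that a pair with hookup $0$ exists in $Q$, and uniformize $Q$ to $\D$. Let $\pi,\pi'$ be the laws of $\gamma,\gamma'$, and let $\mu,\mu'$ be the laws of SLEs in $\D$ with the same endpoints. Let $r(\gamma)$ and $r'(\gamma')$ be the ratios in (S5), for the points $z_3,z_4$ and $z_1,z_2$ respectively. On the set of disjoint $(\gamma,\gamma')$, the two conditional laws and (S5) give two expressions for the joint law. Their loop terms are equal, so on this set
\[ r(\gamma)^{-h}\,\pi(d\gamma)\,\mu'(d\gamma')=r'(\gamma')^{-h}\,\mu(d\gamma)\,\pi'(d\gamma'). \]
Restrict to the curves $\gamma$ at distance more than $\eps$ from $[z_3,z_4]$, and integrate over the curves $\gamma'$ that stay within distance $\eps$ of this arc. The latter have positive $\mu'$-measure, so $r^{-h}\pi$ is a constant multiple of $\mu$ on the former. Letting $\eps\to0$ gives
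\begin{equation}\label{eq:marginal}
\pi(d\gamma)=\Psi(x)^{-1}\,r(\gamma)^h\,\mathbf 1_{\{\gamma\cap[z_3,z_4]=\emptyset\}}\,\mu(d\gamma),
\end{equation}
where $\Psi(x)$ is the normalizing integral. This determines the law of the pair. The integral makes sense in $(0,\infty]$ for every quad, and depends only on the cross-ratio.

\emph{Step 2: the Markov property.} Given $\gamma|_{[0,\tau]}$, the rest of $\gamma$ is absolutely continuous with respect to SLE in $Q_\tau$, by \eqref{eq:marginal}. By (S3), $\gamma'$ therefore avoids the arc $[z_1,z_2]$ of $Q_\tau$. The two conditional laws persist by the Markov property of SLE. So the filling is a pair with hookup $0$ in $Q_\tau$.

Now take $Q=(\HH;0,z_2,\infty,z_4)$, so that
\[ x_t=\frac{g_t(z_2)-W_t}{g_t(z_2)-g_t(z_4)}. \]
This process is continuous. It tends to $0$ if the strand dies on $[z_2,\infty)$, which is the case for hookup $0$, and to $1$ if it dies on $(-\infty,z_4]$. The ratio $r(\gamma)$ is $g_\tau'(z_4)$ times the corresponding ratio in $Q_\tau$. By \eqref{eq:marginal} and (S4), the density of $\gamma|_{[0,\tau]}$ with respect to SLE from $0$ to $\infty$ is thus
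\begin{equation}\label{eq:density}
\big(g_\tau'(z_2)\,g_\tau'(z_4)\big)^h\,\Big|\frac{z_2}{g_\tau(z_2)-W_\tau}\Big|^{2h}\,\frac{\Psi(x_\tau)}{\Psi(x_0)}.
\end{equation}

\emph{Step 3: existence.} By Lemma~\ref{lem:inside}, a pair with hookup $0$ exists in some quad. For SLE from $0$ to $\infty$, both limits of $x_t$ are possible by (S2), so $x_t$ reaches any given level with positive probability. By \eqref{eq:density}, the same holds for $\gamma$, and $\Psi$ is finite at that level. Step 2 now provides pairs with hookup $0$ for every cross-ratio. Relabeling the marked points gives hookup $1$.

\emph{Step 4: comparison.} By reflection, the density for hookup $1$ is \eqref{eq:density} with $z_2$ and $z_4$ exchanged and $\Psi(x)$ replaced by $\Psi(1-x)$. The derivatives cancel in the quotient, and (ii) follows with
\[ R(x)=\Big(\frac{x}{1-x}\Big)^{2h}\frac{\Psi(1-x)}{\Psi(x)}. \qedhere \]
\end{proof}

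\subsection{Explorations}
An \emph{exploration} is a finite sequence of moves. Each move reveals one strand of the current quad up to a stopping time, whose rule may depend on what was revealed before. The exploration fails if a strand reaches its lifetime, and we may also declare failure on the basis of the revealed strands. The same rules apply to both hookups. Applying Lemma~\ref{lem:law} at each move and multiplying the densities gives the following.

\begin{lemma}\label{lem:switch}
On the event that an exploration succeeds, given the revealed strands, the filling of the final quad is a pair with the same hookup. If the initial and final quads are squares, then the law of the revealed strands, restricted to success, is the same for both hookups.
\end{lemma}

We will mostly use two explorations.

\emph{Tuning} means running strand $1$ until the cross-ratio is $1/2$. Let $q(x)$ be its probability of success for hookup $0$, starting from cross-ratio $x$. Since $x_t\to0$, we have $q=1$ on $[1/2,1)$. On $(0,1/2)$, the function $q$ is positive by Step 3 above, and non-decreasing by the Markov property.

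\emph{Exploring to a disk $B$}, whose closure lies in the quad, means running the four strands in turn until they enter $B$. When a strand dies, it separates the rest of its own curve from the other curve. So this exploration succeeds exactly when both curves meet $B$. We denote the resulting quad by $Q(B)$, its cross-ratio by $x(B)$, and the square obtained by tuning it (when this succeeds) by $S(B)$. The quad $Q(B)$ contains $B$, and its marked points are endpoints of radii of $B$. Note that we get the same $Q(B)$ if we first perform any exploration whose final quad contains $B$.

\section{The range of a pair does not determine its hookup}\label{sec:range}

Write $\p^i$ for the law of a pair with hookup $i$ in the standard square. The \emph{range} $K$ of a pair is the union of its two curves. The goal of this section is the following statement.

\begin{proposition}\label{prop:key}
The laws of $K$ under $\p^0$ and $\p^1$ are not mutually singular.
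\end{proposition}

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
Consider pairs with hookup $0$.
\begin{enumerate}[(i)]
\item In any quad, with positive probability, $\gamma\cap\gamma'$ has an accumulation point inside the quad.
\item For each $\eps>0$ there is $\delta>0$ such that, for every quad and every disk $B$ with closure in the quad,
\[ \p[\text{both curves meet }\tfrac34B,\ x(B)<\delta]\le\eps\,\p[\text{both curves meet }B]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Uniformize to $\D$. By \eqref{eq:marginal} and (S3), given $\gamma$, the curve $\gamma'$ is an SLE in a Jordan domain. The boundary of this domain contains an open arc of $\gamma\cap\D$. By (S2), $\gamma'$ hits this arc at a stopping time with positive probability, and it then immediately hits infinitely many nearby points of the arc.

(ii) Let $\ell$ be the hyperbolic diameter of $\frac34\D$ in $\D$. Let $f(x)$ be the probability that, in a quad of cross-ratio $x$, the two curves come within hyperbolic distance $\ell$ of each other. Since $B\subset Q(B)$, the filling of $Q(B)$ does this whenever both curves meet $\frac34B$. So it suffices to show that $f(x)\to0$ as $x\to0$.

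Work under $\p^0$, and let $\tau_x$ be the first time at which strand $1$ produces cross-ratio $x<1/2$. Then $\tau_x<\zeta$, and $\tau_x\uparrow\zeta$ as $x\downarrow0$. Every path in $Q_{\tau_x}$ from the rest of $\gamma$ to $\gamma'$ meets $\gamma([\tau_x,\zeta])$. The hyperbolic distance in $Q_{\tau_x}$ between the two curves of the filling is therefore at least the hyperbolic distance in $\D$ between $\gamma([\tau_x,\zeta])$ and $\gamma'$. The first of these two sets shrinks to the point $\gamma(\zeta)\in\partial\D$, which $\gamma'$ almost surely misses by (S2). So the distance tends to infinity almost surely, and $f(x)\to0$ by Lemma~\ref{lem:law}(i).
\end{proof}

Next, the four strands can touch one another so as to cut the unexplored region off from the original boundary.

\begin{lemma}\label{lem:close}
There are a disk $B_*$ and a compact set $L$, with $\ol{B_*}\subset L\subset\D$, such that
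\[ p_*:=\p^0[\text{both curves meet }\tfrac1{10}B_*,\ Q(B_*)\subset L]>0. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apriori}(i), some disk with closure in $\D$ is met by both curves with positive probability. Explore to it. Call a boundary point of the current quad \emph{exposed} if it is located on $\partial\D$. The exposed points form a closed set containing no marked point.

Choose a short open arc $I$ around $z_1$ and a short open arc $I'\subset[z_1,z_2]$ ending at $z_2$, both free of exposed points. Run strand $1$ until it hits the boundary outside $I$. By (S2) and Lemma~\ref{lem:law}(ii), this happens in $I'$ with positive probability. In that case the strand has touched no exposed point, and it has cut off all those in $[z_1,z_2]$. The new marked point is not exposed, so we can treat the other three arcs in the same way. With positive probability, we end with a quad whose closure lies in $\D$.

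By Lemma~\ref{lem:apriori}(i) again, the curves then meet inside this quad with positive probability. Such a meeting point lies in $\frac1{10}B_*$ for some rational disk $B_*$ with closure in the quad, and $Q(B_*)$ is then contained in the quad too. It remains to choose $B_*$ and $L$ from countable families.
\end{proof}

\subsection{The good squares and their number}

\begin{lemma}\label{lem:many}
There exist disjoint open sets $U_1,\dots,U_k$ contained in a compact subset of $\D$, a finite family $\CB$ of disks, and $k$ explorations of the standard square, with the following properties.
\begin{enumerate}[(i)]
\item If the $j$-th exploration succeeds, it ends in $S(B)$ for some random $B\in\CB$ with $\ol{Q(B)}\subset U_j$.
\item The expected number $m$ of successful explorations is the same under $\p^0$ and $\p^1$, and $m>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch}, it is enough to work under $\p^0$. Take $\delta$ as in Lemma~\ref{lem:apriori}(ii) for $\eps=\min(1/8,p_*/2)$.

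\emph{Step 1: counting.} For a dyadic box $A$ of side $2^{-n}$, let $B_A$ be the concentric disk of radius $2^{1-n}$. By Lemma~\ref{lem:apriori}(i), we can fix a dyadic box $A_0$ with $\ol{B_{A_0}}\subset\D$ that contains infinitely many points of $\gamma\cap\gamma'$ with positive probability. Summing over the dyadic boxes $A\subset A_0$ of side $2^{-n}$, set
\begin{align*}
a_n&=\sum_A\p^0[\text{both curves meet }B_A],\\
b_n&=\sum_A\p^0[\text{both curves meet }B_A,\ x(B_A)\ge\delta].
\end{align*}
By Fatou's lemma, $a_n\to\infty$. The disks of the four children of $A$ lie in $\frac34B_A$, so $a_{n+1}\le4(b_n+a_n/8)$. Hence the sequence $(b_n)$ is unbounded.

\emph{Step 2: one exploration for each box.} Explore to $B_A$ and tune. Let $\varphi$ be the conformal map from the standard square onto $S(B_A)$. By Koebe's one-quarter and growth theorems, there is a rational disk $B$ with
\[ \varphi(\tfrac1{10}B_*)\subset\tfrac34B\qquad\text{and}\qquad \ol B\subset\varphi(B_*). \]
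(If $B_*$ has center $v$ and radius $\rho$, take the center of $B$ close to $\varphi(v)$ and its radius close to $\rho|\varphi'(v)|/5$.) Choose the first such disk in a fixed enumeration. Explore to $B$, declare failure unless $Q(B)\subset\varphi(L)$, and tune again.

Given $x(B_A)\ge\delta$, the first tuning succeeds with probability at least $q(\delta)$. By Lemma~\ref{lem:close}, with conditional probability at least $p_*$ both curves then meet $\frac34B$ and $Q(B)\subset\varphi(L)$. Requiring also $x(B)\ge\delta$ removes at most $p_*/2$, by the choice of $\delta$. So the expected number of boxes of side $2^{-n}$ whose exploration succeeds is at least $q(\delta)^2p_*b_n/2$.

\emph{Step 3: localization.} We claim that $\varphi(L)$ lies in $U_A:=CB_A$, for a constant $C$ that depends only on $L$. Let $w\in\varphi(L)\setminus\ol{B_A}$. Seen from $w$, each of the arcs $[z_2,z_3]$ and $[z_3,z_4]$ has harmonic measure at least $c(L)>0$ in $S(B_A)$. Tuning does not change these two arcs, so the same bound holds in the larger domain $Q(B_A)$.

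The radii of $B_A$ ending at $z_2,z_3,z_4$ separate the two arcs from each other in $Q(B_A)$. For at least one of the arcs, Brownian motion from $w$ must therefore hit $\ol{B_A}$ before exiting through it. The complement of $Q(B_A)$ connects $\partial B_A$ to infinity. By the Beurling estimate, this has probability at most a constant times $(2^{-n}/|w-u|)^{1/2}$, where $u$ is the center of $A$. The claim follows.

\emph{Step 4: selection.} The boxes of side $2^{-n}$ can be split into a number of classes, independent of $n$, within each of which the sets $U_A$ are disjoint. As $(b_n)$ is unbounded, there are arbitrarily large $n$ for which some class has more than one expected success. For such a large $n$, the sets $U_A$ lie in a compact subset of $\D$. Keep this class, and declare failure also when $B$ is not among the first $N$ rational disks. For $N$ large, the expectation is still larger than $1$.
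\end{proof}

The choice of $B$ in this construction may depend on distant parts of the curves. Once $B$ is fixed, however, the situation is local.

\begin{lemma}\label{lem:local}
Fix a hookup, disjoint open sets $U,U'$, and disks $B,B'$ with closures in $\D$. Let $G$ be the event that $Q(B)$ is defined and $\ol{Q(B)}\subset U$, and define $G'$ in the same way from $B'$ and $U'$. On $G$, the strands revealed when exploring to $B$ determine whether $G'$ occurs. If it does, they also determine $Q(B')$ and its filling.
\end{lemma}

\begin{proof}
We may assume that $B'\subset U'$, since otherwise $G'$ cannot occur. The two unrevealed arcs lie in $U$. The revealed strands thus show everything that the curves do in $U'$, and in which order. In particular, they determine whether both curves meet $B'$ and, if so, the trace in $U'$ of the four strands run to $B'$. This trace decides whether the complementary component containing $B'$ has its closure in $U'$. If it has, the trace determines the component, and the filling lies in $U'$ and has been revealed.
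\end{proof}

\subsection{Iteration and conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Given a pair in the standard square, perform the $k$ explorations of Lemma~\ref{lem:many}. For each success, map the filling of the final square to the standard square, and call the result a \emph{child} of the pair. Let $X_n$ be $m^{-n}$ times the number of descendants in generation $n$. By Lemma~\ref{lem:switch}, $\E^i[X_n]=1$ for $i=0,1$.

We first bound the second moment. Write $X_{n+1}=m^{-1}\sum_jY_j$, where $Y_j$ is the value of $X_n$ for the $j$-th child, or $0$ if the $j$-th exploration fails. Then $\sum_j\E^i[Y_j^2]=m\,\E^i[X_n^2]$. For $B\in\CB$, let $Y_{j,B}$ be the value of $X_n$ for the filling of $S(B)$ if this square is defined and $\ol{Q(B)}\subset U_j$, and $0$ otherwise. Clearly $Y_j\le\sum_BY_{j,B}$. For $j\ne j'$, condition on the strands revealed on the way to $S(B)$. By Lemma~\ref{lem:local}, they determine $Y_{j',B'}$ on the event $\ol{Q(B)}\subset U_j$. Hence
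\[ \E^i[Y_{j,B}Y_{j',B'}]\le\E^i[Y_{j',B'}]\le1. \]
It follows that $\E^i[X_{n+1}^2]\le m^{-1}\E^i[X_n^2]+(k|\CB|)^2$. Since $m>1$, the sequence $(X_n)$ is bounded in $L^2(\p^0)$ and in $L^2(\p^1)$.

Each sequence in $\{1,\dots,k\}^n$ defines an exploration, by concatenation, and $m^nX_n$ counts those that succeed. The final square is the image of $\D$ under a composition of $n$ conformal maps from $\D$ into a fixed compact subset of $\D$. Such maps contract the hyperbolic metric by a fixed factor smaller than $1$. So the final square has diameter at most a deterministic $d_n$, with $d_n\to0$. In particular, $K$ is within Hausdorff distance $d_n$ of the union of the revealed strands.

By Lemma~\ref{lem:switch}, these strands have the same law under both hookups. Summing over the sequences, we get for every function $F$ that is $1$-Lipschitz for the Hausdorff distance
\[ \big|\E^0[X_nF(K)]-\E^1[X_nF(K)]\big|\le2d_n. \]
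Along a subsequence, $X_n$ converges weakly in $L^2(\p^i)$ to some $X^{(i)}\ge0$ of mean $1$, for both $i$. Then $\E^0[X^{(0)}F(K)]=\E^1[X^{(1)}F(K)]$ for all such $F$. So $K$ has the same law under the probability measures $X^{(0)}\p^0$ and $X^{(1)}\p^1$. This law is absolutely continuous with respect to both of the laws in the statement.
\end{proof}

\section{Derivation of Theorem~\ref{thm:main}}\label{sec:end}

We first change the hookup in one or the other of two squares, to get two different pairs with the same hookup and the same range. A random object defined only on an event has a sub-probability measure as its law.

\begin{lemma}\label{lem:twins}
On an event of positive probability, one can define two pairs $\omega,\wt\omega$ whose laws are both dominated by $\p^0$, and such that:
\begin{enumerate}[(i)]
\item their fourth strands share a non-trivial initial segment, and the remainders of the two pairs have the same range;
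\item their first strands share an initial segment and then continue differently.
\end{enumerate}
\end{lemma}

\begin{proof}
Work under $\p^1$. Since $m>1$, two explorations succeed together with positive probability. So there are $B,B'\in\CB$ and $j\neq j'$ for which the following event $E$ has positive probability: $S(B)$ and $S(B')$ are defined, $\ol{Q(B)}\subset U_j$, and $\ol{Q(B')}\subset U_{j'}$.

On $E$, write the pair as $(O,\alpha,\beta)$. Here $\alpha$ and $\beta$ are the fillings of $S(B)$ and $S(B')$, mapped to the standard square, and $O$ consists of the remaining arcs. By Lemma~\ref{lem:local}, the strands revealed on the way to $S(B)$ determine $E$, $O$ and $\beta$, and symmetrically for $S(B')$. By Lemma~\ref{lem:switch}, conditionally on $E$, the objects $O,\alpha,\beta$ are therefore independent, and $\alpha,\beta$ have law $\p^1$. By the same lemma, replacing either $\alpha$ or $\beta$ by an independent sample of $\p^0$ gives a pair whose law is dominated by $\p^0$.

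By Proposition~\ref{prop:key}, we can couple $\alpha^0\sim\p^0$ and $\alpha^1\sim\p^1$ so that they have the same range with positive probability. Take $(\alpha^0,\alpha^1)$ and a copy $(\beta^0,\beta^1)$ of it, independent of each other and of the original pair. On the event that $E$ holds and both couplings give equal ranges, set
\[ \omega=(O,\alpha^0,\beta^1),\qquad\wt\omega=(O,\alpha^1,\beta^0). \]
Each strand of $\omega$ agrees with that of $\wt\omega$ until it reaches one of the two fillings, and (i) follows. At that moment, the first strands continue in the same square as the first strands of fillings with opposite hookups. The cross-ratio tends to $0$ along one of them and to $1$ along the other, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the pair of Lemma~\ref{lem:inside} and tune it. With positive probability, we obtain a square whose filling, mapped to the standard square, has law $\p^0$ given the rest of $\eta$. Replace this filling by $\omega$ or by $\wt\omega$, chosen independently of $\eta$. On an event of positive probability, this defines two curves from $0$ to $\infty$ whose laws are dominated by that of $\eta$.

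By Lemma~\ref{lem:twins}, the two curves are different, they share a final segment, and their parts before this segment have the same range. These parts then have the same capacity $\sigma<\infty$. At each time $t>\sigma$, the two curves have the same range so far and the same value of the driving function, but different pasts. Choose a deterministic $t$ such that $\sigma<t$ with positive probability. We conclude that $\eta|_{[0,t]}$ is not almost surely equal to a measurable function of $(\eta([0,t]),W_t)$.

For random variables $X,Y$, define
\[ c(X\mid Y)=\E\Big[\sum_\xi\p[X=\xi\mid Y]^2\Big], \]
the probability that two conditionally independent samples of $X$ coincide. It equals $0$ exactly when the conditional law is almost surely non-atomic, and $1$ exactly when $X$ is almost surely a function of $Y$. It is multiplicative over independent pairs $(X,Y)$. By Jensen's inequality, it can only increase if information is added to $Y$. We have shown that
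\[ \theta:=c\big(\eta|_{[0,t]}\,\big|\,(\eta([0,t]),W_t)\big)<1, \]
and by scaling, $\theta$ does not depend on $t$.

Cut $[0,\min(T,1)]$ into $n$ equal intervals. Map the part of $\eta$ in each interval by $g_s-W_s$, where $s$ is the left endpoint. This gives $n$ independent pieces, each distributed as an SLE run for time $\min(T,1)/n$. If $T>1$, map $\eta|_{[1,T]}$ in the same way to get one more independent piece. Let $Y$ consist of the ranges of the first $n$ pieces, the increments of $W$ over the $n$ intervals, and the entire last piece if there is one. Then $Y$ determines successively all the maps $g_s-W_s$ involved, and hence the set $\eta([0,T])$. Knowing the trajectory is equivalent to knowing all the pieces. Therefore
\[ c\big(\eta|_{[0,T]}\,\big|\,\eta([0,T])\big)\le c\big(\eta|_{[0,T]}\,\big|\,Y\big)=\theta^n. \]
Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Comments}

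The deepest inputs above are reversibility and duality, which are also used in \cite{MSW}. We need no formula or regularity statement for $\Psi$ or $R$, because the only quads that we compare have exactly the same cross-ratio. We need no exponent, because any mean $m>1$ suffices.

The paper \cite{MSW} also proves two theorems about conformal loop ensembles: the loops are not determined by the gasket, and continuum percolation interfaces are not determined by the carpet. We have not treated these here.

\end{document}
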